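# Exact time evolution of a condensate in the 1D Bose gas at arbitrary repulsion: an everywhere convergent expansion of the correlation functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a one-dimensional Bose condensate whose contact repulsion is switched on suddenly. Its time-dependent density-density correlation function has been evaluated analytically at infinite coupling and to first order in the inverse coupling. Here we treat arbitrary finite coupling in the thermodynamic limit. We represent the Lieb-Liniger evolution as scattering off a cascade of auxiliary emitters, which the condensate drives into a pure state of known norm. This gives the evolved state as an explicit limit of continuous matrix product states, both for a uniform condensate and at any point of a wide Gaussian pulse. We then prove that equal-time and two-time density correlators are entire functions of the density. Their few-body expansion converges faster than exponentially at every coupling, density and time.

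## I. Introduction

Integrability supplies the eigenstates of the Lieb-Liniger (LL) gas [1], but the time evolution of a correlation function requires a sum over exponentially many of them. A basic test case is a condensate that starts to evolve with a finite repulsion. It describes an interaction quench in an atomic waveguide, and also a coherent light pulse entering a strongly nonlinear medium.

Gritsev, Rostunov and Demler [2] studied this problem for a uniform condensate and for a Gaussian pulse. They took the limit of impenetrable bosons and summed over intermediate states numerically, for up to about a hundred particles. They found transient crystal-like oscillations in the pair correlation function $g_2(x,t)$, and identified finite coupling as the main open difficulty.

In this paper we obtain $g_2(x,t)$ at every finite repulsion as a power series in the density, and prove that the series has infinite radius of convergence. The $N$th coefficient is the limit of an explicit finite calculation with $N$ quanta. No overlaps, form factors or representative eigenstates are needed.

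Section II reviews earlier work. Section III states the result precisely and constructs the evolved state. Section IV proves convergence, and Section V gives a summary. Two technical estimates are proved in the appendices.

## II. A review of earlier approaches

### A. Infinite repulsion

For impenetrable bosons the problem maps to free fermions. The density-density correlator was found in closed form in Refs. [3,4], and a trapped gas was treated in Ref. [5].

### B. Spectral sums at finite repulsion

The overlaps of the uniform condensate with Bethe states are known at any coupling [4,6]. Within the quench action approach [7] they determine the stationary state [4].

At finite times the spectral sums have been evaluated numerically [8–10]. The most complete analytical result is that of Granet and Essler [11], who obtained the equal-time density-density correlator through order $1/c$, assuming the quench action. They note that their expansion is unlikely to converge uniformly near $t=0$. Linked cluster expansions [12] have been carried out to low orders for weak quenches. We know of no expansion for this quench that has been proved to converge at finite coupling.

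### C. Cascaded emitters

We borrow three ideas.

1. Scattering off a chiral two-level emitter is diagonal in a Bethe basis [13]. Lemma 1 below is the su(1,1) version, a continuum form of the eigenvalue relation for higher-spin transfer matrices [14].
2. Driven emitters with opposite detunings form pure dark dimers [15]. In our setting this expresses the pair structure of integrable initial states [16].
3. The output of an open quantum system is a continuous matrix product state [17].

The new steps are the use of these ideas for the quench, the norm of the dark state, and the convergence proof.

## III. Exact approach based on a cascade of emitters

### A. Formulation of the problem

The Hamiltonian on the infinite line is

$$H=\int dx\,\big[\partial_x\Psi^\dagger\partial_x\Psi+c\,\Psi^\dagger\Psi^\dagger\Psi\Psi\big],\qquad 0<c<\infty .\tag{1}$$

The initial state $|\phi_\sigma\rangle$ is the normalized coherent state with amplitude $\varphi(x/\sigma)$, where $\varphi\in H^1(\mathbb R)$ is Lipschitz. We put $\alpha=\varphi(0)$, choose it real, and write $n=\alpha^2$. As $\sigma\to\infty$, a flat-topped $\varphi$ gives the uniform condensate. A shifted Gaussian gives any chosen point of a Gaussian pulse.

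A *local observable* $O$ is a bounded, number-conserving operator on an interval $I=[0,X]$. Its norm on states with at most $N$ particles is $\|O\|_N$. Fix $t>0$ and an arbitrary $n_0\ge1$. Positive constants $C,\kappa$ may depend on $c,t,X,n_0$ and may change from line to line.

**Theorem.**

*(a) The limit*

$$F(n)=\lim_{\sigma\to\infty}\langle\phi_\sigma|e^{iHt}Oe^{-iHt}|\phi_\sigma\rangle\tag{2}$$

*exists uniformly over $\|O\|\le1$ and depends on $\varphi$ only through $n$. Let $F_M$ be the explicit function defined by Eqs. (13) and (17) below. For $0\le n\le n_0$ and large $M$,*

$$|F(n)-F_M(n)|\le C\|O\|\,M^{-1/13}.\tag{3}$$

*(b) For all $n\ge0$,*

$$F(n)=\sum_{N\ge0}b_Nn^N,\qquad |b_N|\le\|O\|_N\Big(\frac{C\log N}{N}\Big)^{N/2}\quad(N\ge2).\tag{4}$$

*Here $b_N=\lim_{M\to\infty}b_N^{(M)}$, where $b_N^{(M)}$ is the $N$th Taylor coefficient of $F_M$. In particular, the pair correlation function of the limiting state is*

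$$n^2g_2(x,t)=\langle\Psi^\dagger(0)\Psi^\dagger(x)\Psi(x)\Psi(0)\rangle_t=\sum_{N\ge2}b_N(x,t)\,n^N .\tag{5}$$

*This series converges in $L^1$ on every bounded interval of $x$, for every $n$.*

*(c) The two-time density correlator, smeared in space as in Sec. IV C, has an everywhere convergent expansion with the same decay of coefficients.*

### B. Bethe ansatz ingredients

In the sector $x_1<\dots<x_N$, a Bethe function is a sum of plane waves obeying $(\partial_{j+1}-\partial_j)\psi=c\psi$ at $x_{j+1}=x_j$. For $c>0$ the Bethe functions with real rapidities $\lambda_j$ define a unitary transform that diagonalizes $H$ [18].

For a unimodular function $g$, let $U_g$ be the unitary with eigenvalues $\prod_jg(\lambda_j)$. Then $U_gU_{g'}=U_{gg'}$, and $g=e^{-it\lambda^2}$ gives $e^{-iHt}$. A constant phase in $g$ has no effect on number-conserving observables, so we compare unimodular functions only up to such a phase.

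An *emitter* with parameter $\zeta=\gamma+ia$, $\gamma>0$, has states $|m\rangle$, $m\ge0$, and lowering operator

$$b|m\rangle=\beta_m|m-1\rangle,\qquad\beta_m^2=m\,[2\gamma+c(m-1)].\tag{6}$$

A *cascade* is a sequence of emitters, each receiving the output of the preceding one. On its Hilbert space $V$ define

$$B=\sum_jb_j,\qquad\mathcal G=\sum_j\big(ia_jm_j+\tfrac12b_j^\dagger b_j\big)+\sum_{i<j}b_j^\dagger b_i .\tag{7}$$

We sweep the cascade through the field from left to right. When it is at $x$, the joint wave function obeys

$$\Psi(x-0)\Phi=[\Psi(x+0)+B]\,\Phi,\qquad\partial_x\Phi=-[\mathcal G+B^\dagger\Psi(x+0)]\,\Phi .\tag{8}$$

The derivative is taken at fixed particle positions. This is the standard unitary input-output evolution [19]. It conserves the total number of quanta, and in each number sector its coefficients are finite matrices. We write $T_I$ for the sweep over $I$.

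**Lemma 1.** *An initially empty cascade swept over the whole line acts as $U_g$, where*

$$g=\prod_jg_{\zeta_j},\qquad g_\zeta(\lambda)=\frac{i\lambda-\bar\zeta}{i\lambda+\zeta}.\tag{9}$$

*Two orderings of the same emitters are equivalent under a number-conserving unitary on $V$.*

*Proof.* For the first statement it suffices to treat one emitter. Let $\psi$ be a Bethe function, continued out of its sector as a sum of plane waves. For the component with $k$ particles behind the emitter and $m$ quanta inside it, set

$$\Phi_{k,m}=(-1)^m\frac{\beta_1\cdots\beta_m}{m!}\,\chi_{k,m}\Big|_{x_{k+1}=\dots=x_{k+m}=x},\qquad\chi_{k,m}=\prod_{j\le k}\frac{\partial_j-\bar\zeta}{\partial_j+\zeta}\prod_{j=k+1}^{k+m}\frac1{\partial_j+\zeta}\,\psi .\tag{10}$$

The multiplier is symmetric in the $m$ middle variables, so the contact conditions among them survive. Where these variables coincide, $(\partial_j-\partial_i)\chi_{k,m}=c(j-i)\chi_{k,m}$. Hence

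$$\chi_{k,m-1}-\chi_{k+1,m-1}=(\partial_{k+m}-\partial_{k+1}+2\gamma)\chi_{k,m}=\frac{\beta_m^2}{m}\chi_{k,m},$$

$$m\,\chi_{k,m-1}=m(\partial_{k+m}+\zeta)\chi_{k,m}=\Big[\frac d{dx}+iam+\frac{\beta_m^2}2\Big]\chi_{k,m}.$$

These are the two equations (8). For smooth wave packets, which are dense, only $\Phi_{0,0}=\psi$ survives as $x\to-\infty$, and only $\Phi_{N,0}=U_g\psi$ as $x\to+\infty$.

For the second statement, note that $\mathcal G$ is triangular and its eigenvalues on excited states have positive real part. So with vacuum input the cascade empties, in both forward and backward evolution. The sweep $T_-$ of an empty cascade from $-\infty$ to $y$ therefore maps the Fock space $\mathcal F(-\infty,y)$ unitarily onto $\mathcal F(-\infty,y)\otimes V$. The subsequent discharge into vacuum is an isometry $\mathcal J:V\to\mathcal F(y,\infty)$.

The product $\mathcal JT_-$ is the restriction of $U_g$ and does not depend on the ordering. Marking a second ordering by a prime, we conclude that $\mathcal R=\mathcal J'^\dagger\mathcal J$ is unitary and $T'_-=\mathcal RT_-$. Using this at both ends of $I$ gives $T'_I\mathcal R=\mathcal RT_I$. Thus $\mathcal R$ also intertwines the operators (7). ∎

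### C. The dark state

A vector $D\in V$ is *dark* if

$$BD=0,\qquad\mathcal GD=-\alpha B^\dagger D.\tag{11}$$

By (8), a cascade in a dark state stays in it and transmits the coherent input $\alpha$ unchanged. The second equation has a unique power series solution $D=\sum_K\alpha^KD_K$ with $D_0=|0\rangle$. It is given by the triangular recursion $\mathcal GD_K=-B^\dagger D_{K-1}$, and $D_K$ contains $K$ quanta.

We call a pair of emitters $(\zeta,\bar\zeta)$ a *dimer*.

**Lemma 2.** *Let a cascade consist of the dimers $(\zeta_j,\bar\zeta_j)$, with the emitters in any order. Then $D$ is dark, and $\|D\|^2=Z(n)=\prod_jZ_{\zeta_j}(n)$, where*

$$Z_\zeta(n)=\sum_{m\ge0}\frac{n^m}{m!}\prod_{l=0}^{m-1}\frac{4\gamma+c(m-1+l)}{|\zeta+cl/2|^2}.\tag{12}$$

*Proof.* By Lemma 1 we may place the two members of each dimer next to each other. A product of dark states is dark, so one dimer suffices.

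Put $[k]!=\beta_1\cdots\beta_k$ and

$$v_m=\sum_{k+l=m}\frac{(-1)^k|k,l\rangle}{[k]!\,[l]!},\qquad u_m=(m_1-m_2)\,v_m .$$

Then $Bv_m=0$. Using $b_1v_m=-b_2v_m$ and $\beta_k^2-\beta_l^2=(k-l)[2\gamma+c(m-1)]$, we find

$$\mathcal Gv_m=\big[\zeta+\tfrac c2(m-1)\big]u_m,\qquad B^\dagger v_{m-1}=-[2\gamma+c(m-1)]\,u_m .$$

Therefore

$$D_m=v_m\prod_{l=0}^{m-1}\frac{2\gamma+cl}{\zeta+cl/2}.$$

With $s=2\gamma/c$, the Chu-Vandermonde identity gives $\|v_m\|^2=c^{-m}(2s+m-1)_m/[m!\,(s)_m^2]$, where $(s)_m$ is the rising factorial. This yields (12). ∎

Now take any cascade $g=\prod_jg_{\zeta_j}$ and append the conjugate emitters $\bar\zeta_j$, which we call *absorbers*. Let $D$ be the dark state of the doubled cascade. Sweep only the original emitters over $I$, and define

$$\Xi=T_I\Big(D\otimes e^{\alpha\int_I\Psi^\dagger}|0\rangle\Big),\qquad F[g](n)=\frac{\langle\Xi|O|\Xi\rangle}{Z(n)\,e^{nX}} .\tag{13}$$

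This is the expectation value in a continuous matrix product state. Its pair correlation function is

$$n^2g_2(x)={\rm Tr}\big[L^\dagger L\,e^{|x|\mathcal L}(L\varrho L^\dagger)\big].\tag{14}$$

Here $\varrho$ is $|D\rangle\langle D|/Z$ traced over the absorbers, $L=\alpha+B$, and

$$\mathcal L\varrho=L\varrho L^\dagger-n\varrho-(\mathcal G+\alpha B^\dagger)\varrho-\varrho(\mathcal G+\alpha B^\dagger)^\dagger ,$$

with $B$ and $\mathcal G$ those of the original emitters. The coefficient of $n^N$ in (13) involves at most $N$ quanta, so it is a finite matrix calculation.

We also need the rate at which the dark state is reached. Call $\zeta$ *admissible* if $|\zeta|\ge C_0$ and $\gamma|\zeta|^2\ge C_0$, where $C_0$ is a large constant depending on $c$ and $n_0$. Put $r(\gamma)=C\gamma^{-1}\log(2+\gamma)$.

**Lemma 3.** *Let $n\le n_0$. Consider a cascade of $p$ admissible dimers, in any order, and set $w=\nu\sum_jr(\gamma_j)$ for an integer $\nu\ge1$. Suppose its input on $[y,y']$ is the coherent state $\alpha$. Its state at $y$ is arbitrary and may be entangled with the rest of the field. Then, up to an error $p\,2^{-\nu/2}$ in norm, it is dark on $[y+w,y']$ and its output there is the coherent state $\alpha$.*

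The proof is in Appendix A.

### D. The thermodynamic limit

Let $f$ be a product of $p$ admissible factors (9), and let $w$ be as in Lemma 3. Write $\check f(\lambda)=f(-\lambda)$ and $\tilde f=1/\check f$. Then $\tilde f$ is the product with conjugate parameters, so $f\tilde f$ is a cascade of dimers.

**Lemma 4.** *Let $\Phi$ be a normalized product of the coherent state $\alpha$ on $W=[-2w,X+w]$ and any state outside $W$. Then the expectation of $O$ in $U_{f\check f}\Phi$ equals $F[f^2](n)$ up to $Cp\,2^{-\nu/2}\|O\|$.*

*Proof.* We have $U_{f\check f}=U_{f^2}U_{f\tilde f}^\dagger$. The operator $U_{f\tilde f}^\dagger$ is the mirror image of $U_{f\tilde f}$, that is, a cascade of dimers swept from right to left. By Lemma 3 it leaves the coherent state on $[-2w,X]$.

Next sweep the cascade $f^2$. On $x<0$ we may pass its output through the absorbers, because this does not affect $O$. By Lemma 3 the doubled cascade reaches $x=0$ in the state $D$. The state on $I$ is then (13), and the sweep over $x>X$ does not change it. ∎

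To compare different evolutions, let $G,G'$ be unimodular with $|G-G'|\le\epsilon(1+\lambda^2)$. Since $|\prod_j G(\lambda_j)-\prod_j G'(\lambda_j)|^2\le2\sum_j|G-G'|(\lambda_j)$,

$$\|(U_G-U_{G'})\Phi\|^2\le2\epsilon\,\langle\Phi|\hat N+H|\Phi\rangle .\tag{15}$$

Apply this with $G=f\check f$ and $G'=f'\check f'$ to a coherent pulse that is flat on both windows $W,W'$ and falls to zero over unit length. Lemma 4 gives

$$\big|F[f^2]-F[f'^2]\big|\le C\|O\|\Big[\sqrt{\epsilon\,(1+X+w+w')}+(p+p')\,2^{-\nu/2}\Big],\tag{16}$$

with $C$ independent of $X$.

Our basic choice is the Crank-Nicolson approximant:

$$f_M=g_\zeta^M,\quad\zeta=(1-i)\sqrt{M/t},\qquad f_M\check f_M=G_M=\Big(\frac{1-it\lambda^2/2M}{1+it\lambda^2/2M}\Big)^M,\qquad F_M=F[f_M^2].\tag{17}$$

It satisfies

$$|G_M-e^{-it\lambda^2}|\le\min\Big(2,\frac{t^3\lambda^6}{12M^2}\Big)\le t\lambda^2M^{-2/3}.$$

With $\nu=\lceil4\log_2M\rceil$ we have $w\le C\sqrt M\log^2M$. Then (16) bounds $|F_M-F_{M'}|$ by $C\|O\|M^{-1/12}\log M$ for $M\le M'\le2M$. Summing over dyadic values of $M$ shows that $F_M$ converges to a limit $F$ obeying (3).

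It remains to identify $F$ with (2). For this we use the $M$th power of the $[2/2]$ Padé approximant of $e^{-it\lambda^2/M}$. It equals $f\check f$ for

$$f=(g_{\zeta_+}g_{\zeta_-})^M,\qquad\zeta_\pm^2=(\pm\sqrt3-3i)M/t .$$

Its error is at most $\min(2,C\lambda^{10}/M^4)\le C\lambda^2M^{-4/5}$, and again $w\le C\sqrt M\log^2M$. Take $M=\lceil\sigma^{1.3}\rceil$ and make three replacements.

1. Replace $e^{-iHt}$ by $U_{f\check f}$. The pulse has $\langle\hat N+H\rangle=O(\sigma)$, so by (15) the squared error is $O(\sigma^{-0.04})$.
2. Replace the amplitude by $\alpha$ on $W$. The squared error is $O(|W|^3/\sigma^2)=O(\sigma^{-0.05}\log^6\sigma)$.
3. Replace the expectation value by $F[f^2]$, using Lemma 4.

Finally, $F[f^2]-F_M\to0$ by (16). This proves part (a).

## IV. Expansion in the density

### A. Complex densities

The explicit norm (12) controls the cascade at complex $n$.

**Lemma 5.** *Suppose that $q_j=e(4\gamma_j+2c)R/|\zeta_j|^2\le1/4$ for every emitter of $g$. Then $F[g]$ is analytic for $|n|\le R$, and there*

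$$|F[g](n)|\le\|O\|\exp\Big[2RX+C\sum_j\Big(\frac{R\gamma_j}{|\zeta_j|^2}+\frac{R^2}{|\zeta_j|^4}\Big)\Big].\tag{18}$$

*Proof.* Write $\Xi=\sum_K\alpha^K\Xi_K$, where $\Xi_K$ has $K$ quanta. Since $O$ conserves their number, the numerator of (13) is $\sum_Kn^K\langle\Xi_K|O|\Xi_K\rangle$. Its modulus is at most $\|O\|Z(R)e^{RX}$.

At $n=R$ the $m$th term of (12) is at most $q_j^m$, because $m^m/m!\le e^m$. Hence $e_j=Z_{\zeta_j}(R)-1\le1/3$, and also $e_j\le4R\gamma_j/|\zeta_j|^2+2q_j^2$. The coefficients of (12) are positive, so $|Z_{\zeta_j}(n)|\ge1-e_j$. The inequality $(1+e_j)/(1-e_j)\le e^{3e_j}$ now gives (18). ∎

For $F_M$ the exponent in (18) is of order $R\sqrt M$, which is far too large to be combined with (3). But $F[f^2]$ depends essentially only on $f\check f$, by (16). We use this freedom to find a cascade with a much smaller exponent.

**Lemma 6.** *For $\Lambda_0\le\Lambda\le\sqrt M$, with $\Lambda_0$ a large constant, there is a product $f$ of at most $CM$ admissible factors such that*

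$$\sup_\lambda|f\check f-G_M|\le CMe^{-\kappa\Lambda^2},\qquad\gamma_j\ge M^{-1/2},\qquad|\zeta_j|\ge\kappa\Lambda,$$

$$\sum_j\frac{\gamma_j}{|\zeta_j|^2}\le C\Lambda,\qquad\sum_j\frac1{|\zeta_j|^4}\le\frac C{\Lambda^2}.\tag{19}$$

The construction is in Appendix B.

### B. Convergence of the series

Let $\|O\|\le1$, and put $E=F[f^2]$ with $f$ from Lemma 6. Taking $\nu=\lceil\Lambda^2\rceil$ gives $w\le CM^{5/2}$. Equations (16) and (18) then yield

$$|E-F_M|\le CM^2e^{-\kappa\Lambda^2}\ \ \text{on }[0,n_0],\qquad|E(n)|\le e^{CR\Lambda}\ \ \text{for }|n|\le R\le\kappa\Lambda .\tag{20}$$

The error decays like a Gaussian in $\Lambda$, while the bound in the complex plane grows only exponentially. This difference makes $F$ entire.

*Polynomial approximation.* For a large integer $d$ choose

$$M=d^{7d},\qquad\Lambda^2=3\kappa^{-1}\log M,\qquad R=d/\Lambda .$$

Then $R$ is of order $\sqrt{d/\log d}$, so $2n_0\le R\le\kappa\Lambda$. Let $P_d$ be the Taylor polynomial of $E$ of degree $d$. By (3), (20) and Cauchy's estimate,

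$$\sup_{[0,n_0]}|F-P_d|\le Cd^{-d/2}+2e^{Cd}(n_0/R)^d\le\Big(\frac{C\log d}d\Big)^{d/2}.$$

By Bernstein's lemma [20], a polynomial of degree $d$ that is bounded by 1 on $[0,n_0]$ has coefficients bounded by $C^d$. Apply this to $P_{d+1}-P_d$ and sum over $d$. We obtain a power series that equals $F$ on $[0,n_0]$ and has $|b_N|\le(C\log N/N)^{N/2}$. Since $n_0$ is arbitrary, the same series represents $F$ for all $n\ge0$.

*Identification of the coefficients.* We use the two-constants theorem [20]. If an analytic function is bounded by $A$ on $|n|\le R$ and by $a\le A$ on $[0,R]$, it is bounded by $a^\tau A^{1-\tau}$ on $|n|\le R/2$. Here $\tau>0$ is an absolute constant.

Fix $N\ge1$. Take $\Lambda^2$ to be a multiple of $\log M$, large enough that $|E-F_M|\le M^{-N/\tau}$ on $[0,n_0]$.

- On the disc of radius $M^{-1/2}$, both $E$ and $F_M$ are bounded by a constant, by (18). Their $N$th coefficients therefore differ by $O(M^{-N/2})$.
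- On the unit disc $|E-F|\le e^{C\Lambda}=M^{o(1)}$, while $|E-F|\le CM^{-1/13}$ on $[0,1]$. The coefficients of $E$ therefore converge to those of $F$.

Hence $b_N^{(M)}\to b_N$, uniformly over $\|O\|\le1$. For $N=0$ all these coefficients equal $\langle0|O|0\rangle$.

*The pair correlation.* The coefficient $b_N^{(M)}$ depends only on the restriction of $O$ to at most $N$ particles, and so does $b_N$. We may thus replace $\|O\|$ by $\|O\|_N$, which proves (4).

For $O=\sum_{i\ne j}\chi(x_i,x_j)$, with $\chi$ bounded and supported in $I^2$, we have $\|O\|_N\le N^2\|\chi\|_\infty$. Truncate $O$ in the particle number, apply (4), and remove the truncation by dominated convergence. Taking the supremum over $\|\chi\|_\infty\le1$ and using translation invariance gives (5) with convergence in $L^1$. This proves part (b).

### C. Correlations at unequal times

Let $\chi_1,\chi_2\ge0$ be Lipschitz functions supported in $I$. Put $O_i=\min(\int\chi_i\Psi^\dagger\Psi,\,k)$ with $k\ge1$. For $t_1,t_2>0$ we define the two-time density correlator as the limit of $\langle\phi_\sigma|O_1(t_1)O_2(t_2)|\phi_\sigma\rangle$, taking $\sigma\to\infty$ and then $k\to\infty$.

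The proof above used three inputs: the estimate (15), Lemma 4 and Lemma 5. We extend each of them.

First, $O_i$ is multiplication by a function with $|O_i|\le k$ and $\sum_j|\partial_jO_i|^2\le C\hat N$. It increases $\langle\hat N+H\rangle$ by at most a factor $Ck^2$. Using (15) twice, we can therefore replace $O_i(t_i)\Phi$ by $V_i^\dagger O_iV_i\Phi$, or compare two such replacements, with error $Ck\sqrt{\epsilon\langle\hat N+H\rangle}$. Here $V_i=U_{f_i\check f_i}$ approximates $e^{-iHt_i}$.

Second, put $S=f_1\tilde f_1f_2\tilde f_2$ and $\Phi'=U_S^\dagger\Phi$. Then

$$\langle V_1^\dagger O_1V_1\Phi|V_2^\dagger O_2V_2\Phi\rangle=\langle\Phi_1|\Phi_2\rangle,\qquad\Phi_i=U_{S\tilde f_i/f_i}\,O_i\,U_{Sf_i/\tilde f_i}\,\Phi' .\tag{21}$$

Both $\Phi_i$ are produced by the same cascade of dimers $S^2$, with $O_i$ inserted between two groups of emitters. As in Lemma 4, $\Phi'$ is coherent on the relevant window, and the cascade reaches $x=0$ in its dark state. After the reordering of Lemma 1, the sweep over $x>X$ is the same isometry for $i=1,2$ and cancels.

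Up to the error of Lemma 3, the overlap (21) therefore equals $\langle\Xi^{(1)}|\Xi^{(2)}\rangle/(Ze^{nX})$. Each $\Xi^{(i)}$ is obtained from $D\otimes e^{\alpha\int_I\Psi^\dagger}|0\rangle$ by a number-conserving operator of norm at most $k$ that does not depend on $\alpha$.

Third, this form of the overlap is all that the proof of Lemma 5 requires.

Sections III D and IV B now apply with $\|O\|$ replaced by $k^2$. The $N$th coefficient does not depend on $k$ once $k\ge N\max_i\|\chi_i\|_\infty$. Dominated convergence gives the limit $k\to\infty$ and proves part (c).

### D. Results in special limits

*Lowest order.* The coefficient $b_2^{(M)}$ is the squared two-particle amplitude that the cascade produces from a constant input. Expand the constant in two-body Bethe functions with rapidities $\pm k$. By (10), each is multiplied by $G_M(k)^2$, which tends to $e^{-2ik^2t}$. Thus

$$b_2(x,t)=\Big|\int_{-\infty}^\infty\frac{dk}{2\pi}\,\frac c{k^2+c^2/4}\Big(\cos kx+\frac c{2k}\sin k|x|\Big)e^{-2ik^2t}\Big|^2 .\tag{22}$$

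This equals 1 at $t=0$. As $c\to\infty$ it tends to $|{\rm erf}(|x|/\sqrt{8it})|^2$, the low-density limit of the formula of Ref. [3].

*Narrow dimers.* Setting $\zeta=i\lambda$ in (12) and using the series for a product of Bessel functions gives

$$Z_{i\lambda}(n)=1+\frac{2\pi n}{\lambda\sinh(2\pi\lambda/c)}\,\Big|I_{1+2i\lambda/c}\big(4\sqrt{n/c}\big)\Big|^2 .$$

The second term is the ratio of particle and hole densities found by the quench action in Ref. [4]. This is an independent check of Lemma 2.

*Large distances.* Take two local observables at distance $\ell$, and choose $M$ so that $2w\le\ell\le Cw$. In the state $F_M$ their expectation factorizes up to $O(1/M)$, because by Lemma 3 the cascade returns to a pure dark state between them. Equation (16), with $X$ of order $\ell$, then bounds their connected correlation in the exact state by $C\ell^{-1/7}$. Crystal-like oscillations such as those seen in Ref. [2] thus never become long-range order at finite time and coupling.

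## V. Discussion and summary

We have expressed the evolved condensate as a limit of explicit continuous matrix product states and proved that its local correlation functions are entire in the density. The result holds at every finite coupling, density and time, whereas earlier analytical results for this correlator required $c=\infty$ or an expansion around it. Truncating the series at order $N$ leaves an error $O[(Cn^2\log N/N)^{N/2}]$. Accuracy $\delta$ therefore requires only $O(\log\delta^{-1}/\log\log\delta^{-1})$ orders.

The result has the following limitations.

- Beyond (22), the coefficients are given as limits of finite matrix expressions and not in closed form.
- The constants depend on $t$ and $c$, so we obtain no late-time asymptotics. In particular we do not address the $t^{-3}$ law of Refs. [8,11].
- The thermodynamic limit is taken with wide coherent pulses on the line. We have not treated a ring with fixed particle number, or a Gaussian pulse of microscopic width.
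- Density correlators are those of the limiting state, so the limit $\sigma\to\infty$ is taken on bounded observables first.

## Appendix A: Relaxation to the dark state

We prove Lemma 3, starting with one emitter and coherent input. Its Heisenberg generator is

$$\mathcal L^*A=ia[m,A]+\alpha[b^\dagger-b,A]+b^\dagger Ab-\tfrac12\{b^\dagger b,A\}.$$

Since $[b,b^\dagger]=2(\gamma+cm)$,

$$\mathcal L^*m=-b^\dagger b-\alpha(b+b^\dagger),\qquad\mathcal L^*b=-(\zeta+cm)b-2\alpha(\gamma+cm).$$

Put $\eta=n\gamma/|\zeta|^2$ and $Y=m-\alpha(b/\zeta+b^\dagger/\bar\zeta)+8\eta$. Then

$$\mathcal L^*Y=-b^\dagger b+\alpha c\,(mb/\zeta+b^\dagger m/\bar\zeta)+4\eta(\gamma+cm).$$

With $c'=\min(\gamma,c)$ we have $b^\dagger b\ge\gamma m+c'm^2$. Admissibility gives $16nc^2\le c'|\zeta|^2$. The Cauchy-Schwarz inequality then yields

$$\mathcal L^*Y\le-\tfrac12b^\dagger b+4\gamma\eta,\qquad\tfrac12m\le Y\le\tfrac32m+16\eta .\tag{A1}$$

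We may assume that the initial number of quanta is bounded, so that all moments are finite. The resulting bounds do not depend on the initial state and extend by continuity.

Let $y=\langle Y\rangle$. Whenever $y\ge100\eta$, Eq. (A1) gives $\langle m\rangle\ge y/2$ and $dy/dx\le-(\gamma y+c'y^2)/8$. After a distance $x$, therefore,

$$y\le\max\Big(100\eta,\ \frac{\gamma/c'}{e^{\gamma x/8}-1}\Big).$$

Fix a small absolute constant $\epsilon$, and set $r_0=8\gamma^{-1}\log(1+\gamma/c'\epsilon)$. For large $C_0$ we have $100\eta\le\epsilon$ and $8\gamma\eta r_0\le\epsilon$. Hence $\langle m\rangle\le2\epsilon$ for $x\ge r_0$, and (A1) gives $\int_{r_0}^{2r_0}\langle b^\dagger b\rangle\,dx\le3\epsilon$.

By (8), this integral is the mean number of output quanta on $[r_0,2r_0]$, counted relative to the coherent state. The output there is thus coherent up to $O(\sqrt\epsilon)$ in norm. The same estimate can now be applied to the second emitter of the dimer.

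After a distance $2r_0\le r(\gamma)$, both emitters are empty with probability $1-O(\sqrt\epsilon)$. Also $Z_\zeta(n)\le1+\epsilon$ for large $C_0$, so the normalized dark state is close to the empty state. From any initial state, the dimer is therefore dark with probability at least $1/2$ after a distance $r(\gamma)$.

Let $P$ project on the complement of the dark state. Since the dark state is stationary, $e^{r\mathcal L^*}P$ is supported on that complement, and so $e^{r\mathcal L^*}P\le P/2$. After a distance $\nu r(\gamma)$ the dimer is dark up to $2^{-\nu/2}$ in norm.

From then on it transmits the coherent state to the next dimer. Treating the dimers in turn proves the lemma for adjacent dimers, and Lemma 1 extends it to any order. ∎

## Appendix B: Construction of the cascade in Lemma 6

Here $\asymp$ means equality up to constant factors. Put

$$\lambda=A\tan u,\qquad A=\sqrt{2M/t},\qquad\varepsilon=\Lambda/\sqrt M,\qquad\omega(u)=\sqrt{\sin^2u+\varepsilon^2},$$

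and define

$$\theta(u)=M\arctan(\tan^2u)+\mu M\int_0^u\omega(u')\,du' .$$

Choose $\mu\in[10,11]$ so that $\theta(u+\pi)-\theta(u)=2\pi p$ with $p$ an integer. Then $p\le CM$. The second term of $\theta$ is odd, so $\Theta=e^{-i\theta}$ satisfies $\Theta(u)\Theta(-u)=G_M$.

The derivative of $\arctan(\tan^2u)$ is $\sin2u/(\sin^4u+\cos^4u)$, of modulus at most $4\omega$ for real $u$. Hence $\theta'\asymp M\omega$ on the real axis. For a small absolute $\kappa_0$, the function $\theta$ is analytic in the region $|{\rm Im}\,u|\le\kappa_0\,\omega({\rm Re}\,u)$, and there $|\theta'(u)/\theta'({\rm Re}\,u)-1|\le1/2$.

Set $h=\kappa_0\Lambda^2$. On the boundary of this region $|{\rm Im}\,\theta|\ge3h$. The level curves ${\rm Im}\,\theta=\pm h,\pm2h$ are therefore graphs of bounded slope inside it, at distance $\asymp\varepsilon^2/\omega$ from the real axis. Along each of them ${\rm Re}\,\theta$ increases monotonically.

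*The emitters.* Let $u_1,\dots,u_p$ solve $\theta(u_j)=2\pi j-ih$. Define $\zeta_j$ by $-i\bar\zeta_j=A\tan u_j$, and put $f=\prod_jg_{\zeta_j}$. For $u_j=x-iy$,

$$|\zeta_j|^2=A^2\,\frac{\sin^2x+\sinh^2y}{\cos^2x+\sinh^2y},\qquad\gamma_j=A\,\frac{\sinh y\cosh y}{\cos^2x+\sinh^2y}.$$

Since $y\asymp\varepsilon^2/\omega$, we have $\sin^2x+\sinh^2y\asymp\omega^2$. Therefore

$$|\zeta_j|\ge\kappa A\omega\ge\kappa\Lambda,\qquad\gamma_j\ge\frac{\kappa A\varepsilon^2}\omega,\qquad\frac{\gamma_j}{|\zeta_j|^2}\asymp\frac{\varepsilon^2}{A\omega^3}.$$

In particular $\gamma_j|\zeta_j|\ge\kappa\Lambda^2$. For large $\Lambda_0$ the factors are admissible and $\gamma_j\ge M^{-1/2}$.

The spacing of the points $x$ is $\asymp1/(M\omega)\le\omega/\Lambda^2$, so sums over $j$ are comparable to integrals with density $M\omega$. The bounds $\int_0^\pi\omega^{-2}\le C/\varepsilon$ and $\int_0^\pi\omega^{-3}\le C/\varepsilon^2$ give the two sums in (19).

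*The approximation error.* In the variable $v=e^{-2iu}$, the real $\lambda$ axis becomes the unit circle and $f$ is a Blaschke product of degree $p$. Let $\delta=e^{-h}$ and introduce the Frostman shift

$$\Theta_\delta=\frac{\Theta-\delta}{1-\delta\Theta}.$$

In the annulus bounded by the curves ${\rm Im}\,\theta=\pm2h$, it has the same zeros and poles as $f$. It also has the same winding number on the unit circle. Hence $\log(\Theta_\delta/f)$ is single-valued and analytic in the annulus.

On the inner curve $\Theta_\delta=-\delta[1+O(\delta)]$, and $\log f$ extends analytically to the interior. On the outer curve $\Theta_\delta=-\delta^{-1}[1+O(\delta)]$, and $\log f$ extends analytically to the exterior, including infinity.

In Cauchy's formula for $\log(\Theta_\delta/f)$ on the unit circle, these analytic parts contribute only a constant. The remainders contribute $O(M\delta)$, because the curves have bounded length and lie at distance at least $\kappa/M$ from the circle. Since $\Theta_\delta=\Theta+O(\delta)$ on the circle, we conclude that $f=\Theta+O(M\delta)$ up to a constant phase. Thus $f\check f=G_M+O(M\delta)$. ∎

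## References

1. E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).
2. V. Gritsev, T. Rostunov and E. Demler, J. Stat. Mech. (2010) P05012; arXiv:0904.3221.
3. M. Kormos, M. Collura and P. Calabrese, Phys. Rev. A **89**, 013609 (2014).
4. J. De Nardis, B. Wouters, M. Brockmann and J.-S. Caux, Phys. Rev. A **89**, 033601 (2014).
5. P. P. Mazza, M. Collura, M. Kormos and P. Calabrese, J. Stat. Mech. (2014) P11016.
6. M. Brockmann, J. Stat. Mech. (2014) P05006.
7. J.-S. Caux and F. H. L. Essler, Phys. Rev. Lett. **110**, 257203 (2013).
8. J. De Nardis, L. Piroli and J.-S. Caux, J. Phys. A **48**, 43FT01 (2015); arXiv:1505.03080.
9. J. C. Zill, T. M. Wright, K. V. Kheruntsyan, T. Gasenzer and M. J. Davis, Phys. Rev. A **91**, 023611 (2015).
10. R. Senese and F. H. L. Essler, arXiv:2605.20065.
11. E. Granet and F. H. L. Essler, SciPost Phys. **11**, 068 (2021); arXiv:2102.09987.
12. P. Calabrese, F. H. L. Essler and M. Fagotti, J. Stat. Mech. (2012) P07016; B. Bertini, D. Schuricht and F. H. L. Essler, J. Stat. Mech. (2014) P10035.
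13. V. I. Rupasov and V. I. Yudson, Sov. Phys. JETP **60**, 927 (1984); S. Mahmoodian, G. Calajó, D. E. Chang, K. Hammerer and A. S. Sørensen, Phys. Rev. X **10**, 031011 (2020).
14. A. Borodin, Adv. Math. **306**, 973 (2017).
15. K. Stannigel, P. Rabl and P. Zoller, New J. Phys. **14**, 063014 (2012).
16. L. Piroli, B. Pozsgay and E. Vernier, Nucl. Phys. B **925**, 362 (2017).
17. F. Verstraete and J. I. Cirac, Phys. Rev. Lett. **104**, 190405 (2010); T. J. Osborne, J. Eisert and F. Verstraete, Phys. Rev. Lett. **105**, 260401 (2010).
18. M. Gaudin, J. Math. Phys. **12**, 1674 (1971); G. J. Heckman and E. M. Opdam, Ann. Math. **145**, 139 (1997).
19. R. L. Hudson and K. R. Parthasarathy, Commun. Math. Phys. **93**, 301 (1984); C. W. Gardiner, Phys. Rev. Lett. **70**, 2269 (1993); H. J. Carmichael, Phys. Rev. Lett. **70**, 2273 (1993).
20. T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).
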